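\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact thermal spectrum in $\kappa$--Rindler space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute at finite $\kappa$ the spectrum that an accelerated observer assigns to a plane wave on $\kappa$--Minkowski space, in the star product formulation of Kowalski-Glikman. For waves of any mass travelling along the acceleration we obtain it in closed form. For massless waves it is the Planck spectrum times an explicit factor that does not depend on the energy of the wave, and the $1/\kappa$ correction reported earlier is absent. The ratio of powers at negative and positive frequencies is exactly thermal at the Unruh temperature, which answers the question left open in that work. We extend this detailed balance relation to waves in any direction and, to all orders, to every star product defined by a real composition law for momenta.
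\end{abstract}

The link between gravity and thermodynamics rests on the fact that horizons have a temperature. For black holes this was anticipated by Bekenstein \cite{Bek} and established by Hawking \cite{Haw}. Unruh \cite{Unr} found the same phenomenon for accelerated observers in flat space-time, and Jacobson \cite{Jac} used their temperature as an input from which the Einstein equations follow. Since the effect involves arbitrarily large blueshifts, one would like to know whether it survives a change in the structure of space-time at the Planck scale.

Its mechanism is already visible for a single classical wave \cite{SSP,Pad}. Let $(T,\mathbf X)$, with $\mathbf X=(X,\mathbf z)$, be Minkowski coordinates, and introduce Rindler coordinates by $T=x\sinh at$, $X=x\cosh at$. Throughout we write
\begin{equation}\label{not}
\tau=at,\quad \nu=\frac\omega a,\quad \sigma=\frac{i\nu}2,\quad U=X-T=xe^{-\tau},\quad V=X+T=xe^{\tau}.
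\end{equation}
The observer at fixed $(x,\mathbf z)$ resolves the wave $e_P=e^{-i(P_0T-\mathbf P\cdot\mathbf X)}$ into frequencies with the amplitude $f(\omega)=\int dt\,e_P\,e^{i\omega t}$. For a massless wave with $P_0=P_1=\Omega$, and for a wave of mass $m$ moving along $X$ with rapidity $\vartheta$, one has respectively
\begin{equation}\label{f0}
f=\frac1a\,e^{\pi\nu/2}(\Omega x)^{i\nu}\,\Gamma(-i\nu),\qquad
f=\frac2a\,e^{\pi\nu/2+i\nu\vartheta}K_{i\nu}(mx).
\end{equation}
The first amplitude gives the Planck spectrum at temperature $a/2\pi$, and both obey detailed balance at this temperature:
\begin{equation}\label{planck}
\omega|f(-\omega)|^2=\frac{2\pi/a}{e^{2\pi\nu}-1},\qquad
|f(-\omega)|^2=e^{-2\pi\nu}|f(\omega)|^2 .
\end{equation}

A much studied model of Planck scale geometry is $\kappa$--Minkowski space \cite{MR,LRZ},
\begin{equation}\label{comm}
[\hat T,\hat X_i]=-i\ell\hat X_i,\qquad [\hat X_i,\hat X_j]=0,\qquad \ell=\pm1/\kappa .
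\end{equation}
Both signs occur in the literature and we keep both. Kowalski-Glikman \cite{KG} introduced the accelerated version of this space, $\kappa$--Rindler space, and defined its spectrum with the star product that represents (\ref{comm}),
\begin{equation}\label{def}
f_\kappa(\omega)=\int_{-\infty}^\infty dt\; e_P\star e^{i\omega t}.
\end{equation}
For a massless wave he expressed the integrand through a differential operator of infinite order and evaluated it to order $1/\kappa$. He reported an $\Omega$-dependent correction to the Planck law, noticed that it respects detailed balance, and asked whether detailed balance persists at higher orders.

The construction was carried over to twisted space-times in \cite{Das}, and a variant based on the deformed dispersion relation was studied in \cite{Raj}, in both cases at first order. Calculations with detectors \cite{KYR,HKV} and Bogoliubov coefficients \cite{HR} on $\kappa$--Minkowski space also keep only the lowest orders. For detectors coupled to deformed two-point functions, conditions that preserve detailed balance are given in \cite{CGMR}. To our knowledge (\ref{def}) has not been evaluated beyond first order.

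Here we evaluate it exactly. We first prove detailed balance at finite $\kappa$, eq.~(\ref{db}), and then compute the amplitude itself, eqs.~(\ref{massive})--(\ref{G}). We confirm the massless result by an independent calculation to all orders, which also locates a sign error in \cite{KG}. Finally we describe the shape of the spectrum and extend detailed balance to other star products. The standard formulas for special functions that we use are collected in \cite{DLMF}.

Let us begin with the star product. For a momentum $P$ put $P^2=P_0^2-\mathbf P^2$ and
$$
P_4=\sqrt{1+\ell^2P^2},\qquad P_+=P_4+\ell P_0 .
$$
The product used in \cite{KG} was constructed in \cite{FKN,KW}. It is defined by $e_P\star e_Q=e_R$, where $R=P\oplus Q$ has the components
\begin{equation}\label{sum}
R_0=P_0Q_++\frac{Q_0+\ell\,\mathbf P\cdot\mathbf Q}{P_+},\qquad
\mathbf R=\mathbf P\,Q_++\mathbf Q .
\end{equation}
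For $\ell=1/\kappa$ this is eq.~(9) of \cite{KW}. To first order it gives
\begin{equation}\label{first}
\phi\star g=\phi g+i\ell\,\partial_i\phi\,(T\partial_i+X_i\partial_T)\,g+O(\ell^2),
\end{equation}
which for $\ell=-1/\kappa$ is eq.~(8) of \cite{KG}. We take the incident wave to have $P^2=m^2\ge0$, $P_0>0$ and $P_+>0$. The last condition says that $e_P$ is the image of an ordered plane wave on (\ref{comm}), and it is automatic for $\ell>0$. Since (\ref{sum}) is linear in $(Q_0,\mathbf Q,Q_4)$, we use it for every future-directed timelike $Q$, whatever the sign of $Q_+$.

For such $Q$ the sum $R$ is again timelike and future-directed. Geometrically, this is because $Q\mapsto P\oplus Q$ is an isometry of de Sitter momentum space \cite{FKN}. We need a quantitative version. Let $\tilde P$ be minus the antipode of $P$,
\begin{equation}\label{tilde}
\tilde P_0=\frac{P_4P_0+\ell m^2}{P_+},\qquad \tilde{\mathbf P}=\frac{\mathbf P}{P_+}.
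\end{equation}
Then $\tilde P^2=m^2$, and $\tilde P_0>0$ because $P_4>|\ell|m$. We claim that
\begin{equation}\label{cos}
R_4=P_4Q_4+\ell^2\,\tilde P\cdot Q ,
\end{equation}
where $\tilde P\cdot Q>0$ is the Minkowski product. Call the right hand side $S$. Using $\ell\tilde P_0=P_4-1/P_+$ and $P_+(P_4-\ell P_0)=1-\ell^2\mathbf P^2$ we find
$$
S+\ell R_0=P_+Q_+,\qquad
S-\ell R_0=\frac{(1-\ell^2\mathbf P^2)Q_+-2\ell(Q_0+\ell\,\mathbf P\cdot\mathbf Q)}{P_+}.
$$
The product of these expressions is $1-\ell^2\mathbf R^2$, so $S^2=1+\ell^2R^2$, which proves (\ref{cos}). Squaring (\ref{cos}) and using $P_4,Q_4\ge1$ gives
\begin{equation}\label{cone}
R^2\ \ge\ m^2+Q^2+2\tilde P\cdot Q\ >\ 0 .
\end{equation}
Thus $R_0$ never vanishes. It tends to $P_0$ as $Q\to0$, so it is positive.

We can now give (\ref{def}) a meaning at finite $\kappa$. The star product is nonlocal, so one must say how $e^{i\omega t}=(V/U)^\sigma$ is continued outside the Rindler wedge. Following Unruh \cite{Unr}, we continue it as a superposition of positive energy waves. For the wave studied in \cite{KG} we shall see that this choice gives exactly the Borel sum of the perturbation series, which does not depend on any continuation.

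Put $Q=\mu(\cosh\theta,\sinh\theta,0,0)$, so that $e_Q=e^{-i\mu x\sinh(\tau-\theta)}$, and give $\tau$ a small negative imaginary part, as usual. Then $\int d\theta\,e^{i\nu\theta}e_Q=2e^{-\pi\nu/2}e^{i\omega t}K_{i\nu}(\mu x)$. The Mellin transform of $K_{i\nu}$ yields, for $s>0$, the absolutely convergent representation
\begin{equation}\label{rep}
x^{-s}e^{i\omega t}=c_s(\nu)\int_0^\infty d\mu\,\mu^{s-1}\int d\theta\,e^{i\nu\theta}e_Q,
\qquad c_s(\nu)=\frac{2^{1-s}e^{\pi\nu/2}}{|\Gamma(s/2+\sigma)|^2}.
\end{equation}
Star multiplication by $e_P$ replaces $e_Q$ by $e_R$, and we remove the regulator $s$ at the end. Because $R$ is timelike and future-directed,
$$
\int dt\,e_R=\frac2a\,e^{i\mathbf R_\perp\cdot\mathbf z}K_0(xM),\qquad M^2=R_0^2-R_1^2\ge\mu^2 .
$$
Therefore
\begin{equation}\label{master}
\begin{split}
f_\kappa(\omega)&=\lim_{s\to0^+}\frac2a\,c_s(\nu)\int d\theta\,e^{i\nu\theta}\,W_s(\theta),\\
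W_s(\theta)&=\int_0^\infty d\mu\,\mu^{s-1}e^{i\mathbf R_\perp\cdot\mathbf z}K_0(xM).
\end{split}
\end{equation}

As is already necessary for the massless wave in (\ref{f0}), Fourier integrals are understood as distributions on $\nu\ne0$. After smearing with a test function, $c_s(\nu)e^{i\nu\theta}$ decreases rapidly in $\theta$, uniformly for $0\le s\le1$. Together with $K_0(xM)\le K_0(x\mu)$, this justifies the exchange of integrations that led to (\ref{master}). It also shows that bounded pointwise limits may be taken under the $\theta$ integral. Terms independent of $\theta$ do not contribute for $\nu\neq0$.

The limit in (\ref{master}) exists and is a continuous function of $\nu\ne0$. For $\mathbf P_\perp=0$ we compute it below. For $\mathbf P_\perp\ne0$ use the variables $p=\mu e^\theta$, $q=\mu e^{-\theta}$. Now $\tilde P_0>|\tilde P_1|$, so (\ref{cone}) bounds $M^2$ below by a positive multiple of $p+q$, while $M^2=m^2+\mathbf P_\perp^2>0$ at the origin. Hence $\Phi=e^{i\mathbf R_\perp\cdot\mathbf z}K_0(xM)$ is smooth on the closed quadrant $p,q\ge0$ and decreases rapidly with all its derivatives. Integrating by parts in $p$ and in $q$ turns the double integral into
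$$
\frac1{2|s/2+\sigma|^2}\int_0^\infty\!\!\int_0^\infty dp\,dq\;p^{s/2+\sigma}q^{s/2-\sigma}\,\partial_p\partial_q\Phi ,
$$
in which we may set $s=0$.

Detailed balance can be read off from (\ref{master}). The function $K_0(xM)$ is real, so complex conjugation of $W_s$ only reverses $\mathbf z$. Moreover $c_s(-\nu)=e^{-\pi\nu}c_s(\nu)$. We conclude that for every $\kappa$, every mass and every direction of the wave
\begin{equation}\label{db}
f_\kappa(-\omega;\mathbf z)=e^{-\pi\omega/a}\;\overline{f_\kappa(\omega;-\mathbf z)} .
\end{equation}
Since $\mathbf R_\perp=\mathbf P_\perp Q_+$, the amplitude depends on $\mathbf z$ only through $\mathbf P_\perp\cdot\mathbf z$. Consequently
\begin{equation}\label{ratio}
|f_\kappa(-\omega)|^2=e^{-2\pi\omega/a}\,|f_\kappa(\omega)|^2\qquad\text{whenever }\ \mathbf P_\perp\cdot\mathbf z=0 .
\end{equation}
This covers all waves moving along the acceleration and answers the question of \cite{KG} in the affirmative. For arbitrary $\mathbf z$ the same relation holds for the powers summed over $\pm\mathbf P_\perp$, and so for any incoherent mixture of waves with this symmetry.

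The condition in (\ref{ratio}) cannot be dropped for a single wave. By (\ref{first}), the first order integrand is the undeformed one times $1-i\ell\nu(P_1+\mathbf P_\perp\cdot\mathbf z\,\cosh\tau/x)$. Put $m_\perp^2=m^2+\mathbf P_\perp^2$ and $y=m_\perp x$. Under the integral $\cosh\tau$ acts on $K_{i\nu}(y)$ as $(P_0\nu/y+iP_1\partial_y)/m_\perp$, so that away from the zeros of $K_{i\nu}$
$$
\frac{|f_\kappa(-\omega)|^2}{|f_\kappa(\omega)|^2}
=e^{-2\pi\nu}\left[1-4\ell\nu\,\frac{\mathbf P_\perp\cdot\mathbf z}{x}\,\frac{P_1}{m_\perp}\,\frac{K'_{i\nu}(y)}{K_{i\nu}(y)}+O(\ell^2)\right].
$$

We now turn to the amplitude itself, for $\mathbf P_\perp=0$. In this case $\tilde P$ is obtained from $P$ by a boost along $X$. The undeformed amplitude $\tilde f$ of the wave $e_{\tilde P}$ therefore differs from $f$ by a phase. Our plan is to compare $f_\kappa$ with $\tilde f$, using the mass of $R$ as the integration variable in both.

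At fixed $\theta$ put
$$
b=\tilde P_0\cosh\theta-\tilde P_1\sinh\theta>0,\qquad k^2=M^2-m^2,\qquad D=P_4\mu+bQ_4 .
$$
Equation (\ref{cos}) reads $R_4=P_4Q_4+\ell^2b\mu$. From $Q_4^2-\ell^2\mu^2=1$ we get $R_4^2-\ell^2D^2=P_4^2-\ell^2b^2$ and $Q_4D-\mu R_4=b$. It follows that
$$
D^2=k^2+b^2,\qquad \frac{dD}{d\mu}=\frac{R_4}{Q_4},\qquad \mu\,(R_4D+P_4b)=Q_4k^2 .
$$
Thus $k$ increases from $0$ to $\infty$ with $\mu$, and
\begin{equation}\label{measure}
\frac{d\mu}\mu=\frac{dk}k\left[1+h(k)\,\frac b{\sqrt{k^2+b^2}}\right],\qquad
h(k)=\frac{P_4}{R_4}=\left(1+\frac{k^2}{\kappa^2+m^2}\right)^{-1/2}.
\end{equation}
This identity is what makes the problem solvable: the whole deformation sits in a factor $h$ that does not depend on $\theta$.

The amplitude $\tilde f$ is given by (\ref{master}) with $R=\tilde P+Q$. Call the corresponding kernel $\tilde W_s$. In it $\mu$ is replaced by $\mu_0(k)=\sqrt{k^2+b^2}-b\le k$, which satisfies (\ref{measure}) with $h=1$. Since $\mu/\mu_0\to1/P_4$ as $k\to0$,
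$$
L\equiv\log\frac{\mu(k)}{\mu_0(k)}=-\log P_4+\int_0^k\frac{dk'}{k'}\,[h(k')-1]\,\frac b{\sqrt{k'^2+b^2}} ,
$$
and hence $-M^2/2\kappa^2\le L\le0$. An integration by parts gives
$$
W_s-\tilde W_s=-\int_0^\infty dk\;\mu_0^s\;\frac{e^{sL}-1}s\;\partial_kK_0(xM).
$$
For $s\le1$ the integrand is bounded by $(1+k)M^2|\partial_kK_0(xM)|/2\kappa^2$. This bound is integrable, also for $m=0$, and is independent of $\theta$. So $W_s-\tilde W_s$ converges boundedly to $-\int dk\,L\,\partial_kK_0$. We integrate by parts once more and discard the boundary term, which does not depend on $\theta$. The result is
\begin{equation}\label{exact}
f_\kappa=\tilde f+\mathcal N\int_0^\infty\frac{dk}k\,\rho(k)\,[h(k)-1]\,K_0\big(x\sqrt{m^2+k^2}\big),
\end{equation}
where
\begin{equation}\label{rho}
\mathcal N=\frac{4e^{\pi\nu/2}}{a|\Gamma(\sigma)|^2},\qquad
\rho(k)=\frac i\nu\int d\theta\;e^{i\nu\theta}\,\partial_\theta\frac b{\sqrt{k^2+b^2}} .
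\end{equation}
The function $b/\sqrt{k^2+b^2}$ has total variation at most $2$ in $\theta$. Hence $|\rho|\le2/|\nu|$, and (\ref{exact}) converges absolutely.

This formula has a compact reading. The operator $\Delta=\partial_x^2+x^{-1}\partial_x$ acts on $K_0(xM)$ as multiplication by $m^2+k^2$. Applying it to the undeformed version of (\ref{master}) and using (\ref{measure}) with $h=1$, we get
$$
(\Delta-m^2)^n\tilde f=\mathcal N\int_0^\infty\frac{dk}k\,\rho(k)\,k^{2n}K_0(xM),\qquad n\ge1 .
$$
Equation (\ref{exact}) is therefore the precise form of the statement
\begin{equation}\label{op}
f_\kappa=\sqrt{\frac{\kappa^2+m^2}{\kappa^2+\Delta}}\;\tilde f\ \sim\ \sum_{n\ge0}\frac{(1/2)_n}{n!}\left(\frac{m^2-\Delta}{\kappa^2+m^2}\right)^n\tilde f ,
\end{equation}
where $(\cdot)_n$ is the rising factorial. The series is asymptotic, because each Taylor remainder of $h$ is bounded by the first omitted term. Both amplitudes (\ref{f0}) satisfy $(m^2-\Delta)f=\nu^2f/x^2$, so for any mass
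\begin{equation}\label{lead}
|f_\kappa|^2=|f|^2\left(1+\frac{\nu^2}{\kappa^2x^2}\right)+O(\kappa^{-4}).
\end{equation}

It remains to compute $\rho$. For $m>0$ we have $b=m\cosh(\theta-\tilde\vartheta)$, where $\tilde\vartheta$ is the rapidity of $\tilde P$. For $k<m$ we expand in $k^2/b^2$ and use $\int d\theta\,e^{i\nu\theta}\cosh^{-2n}\theta=2^{2n-1}|\Gamma(n+\sigma)|^2/\Gamma(2n)$. This gives
$$
\rho=e^{i\nu\tilde\vartheta}\sum_{n\ge1}\frac{|\Gamma(n+\sigma)|^2}{n!\,(n-1)!}\Big(-\frac{k^2}{m^2}\Big)^n
=\frac12|\Gamma(\sigma)|^2e^{i\nu\tilde\vartheta}\,kF'(k),
$$
with $F(k)={}_2F_1(\sigma,-\sigma;1;-k^2/m^2)$. By analyticity the last expression holds for all $k>0$. The exact amplitude of a massive wave is thus
\begin{equation}\label{massive}
f_\kappa=\frac2a\,e^{\pi\nu/2+i\nu\tilde\vartheta}\left[K_{i\nu}(mx)+\int_0^\infty\! dk\,F'(k)\,[h(k)-1]\,K_0\big(x\sqrt{m^2+k^2}\big)\right].
\end{equation}

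For the massless wave $b=\tilde\Omega e^{-\theta}$ with $\tilde\Omega=\Omega/(1+\ell\Omega)$. In the variable $k^2/b^2$ the integral (\ref{rho}) is a beta function,
$$
\rho=\frac{\Gamma(\sigma)\Gamma(1/2-\sigma)}{2\sqrt\pi}\Big(\frac{\tilde\Omega}k\Big)^{2\sigma}.
$$
By the duplication formula, (\ref{exact}) becomes $f_\kappa=\tilde f\,G$ with
\begin{equation}\label{GK}
G=1+\frac{2^{2+2\sigma}}{\Gamma(-\sigma)^2}\int_0^\infty\frac{dy}{y^{1+2\sigma}}\,K_0(y)\left[\Big(1+\frac{y^2}{r^2}\Big)^{-1/2}-1\right],\qquad r=\kappa x .
\end{equation}
Here we insert $(1+y^2/r^2)^{-1/2}=\int_0^\infty du\,e^{-u}J_0(uy/r)$. The integrations can be exchanged because $|J_0(v)-1|\le v^2/4$. From $\int_0^\infty dy\,y^{2w-1}K_0(y)=2^{2w-2}\Gamma(w)^2$ we obtain
$$
\frac{2^{2+2\sigma}}{\Gamma(-\sigma)^2}\int_0^\infty\frac{dy}{y^{1+2\sigma}}\,K_0(y)\,[J_0(vy)-1]={}_2F_1(-\sigma,-\sigma;1;-v^2)-1 ,
$$
term by term for $|v|<1$ and by analyticity for all real $v$. We arrive at
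\begin{equation}\label{main}
f_\kappa(\omega)=(1+\ell\Omega)^{-i\omega/a}f(\omega)\,G,\qquad
\omega|f_\kappa(-\omega)|^2=\frac{2\pi/a}{e^{2\pi\omega/a}-1}\,|G|^2,
\end{equation}
\begin{equation}\label{G}
G=\int_0^\infty du\;e^{-u}\;{}_2F_1\!\left(-\frac{i\omega}{2a},-\frac{i\omega}{2a};1;-\frac{u^2}{\kappa^2x^2}\right).
\end{equation}
Together with (\ref{db}) and (\ref{massive}), this is our central result. The energy $\Omega$ of the incident wave enters only through a phase. The power spectrum is independent of $\Omega$, as in the commutative theory, and also of the sign of $\ell$.

Since this disagrees with \cite{KG}, let us derive it a second time by the method of that paper, the derivative expansion inside the wedge. For $P_0=P_1=\Omega$ put $\lambda=1+\ell\Omega$. Equation (\ref{sum}) gives
$$
R_0T-R_1X=-\Omega UQ_4+Q_0\Big(\frac T\lambda-\ell\Omega U\Big)-Q_1\Big(X-\frac{\ell\Omega T}\lambda\Big).
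$$
For a function $g(U,V)$ this means
\begin{equation}\label{local}
e_P\star g=\exp\Big(i\Omega U\sqrt{1+4\ell^2\partial_{U'}\partial_{V'}}\Big)\,g(U',V'),
\end{equation}
evaluated after differentiation at $U'=\lambda U$, $V'=(V-\ell^2\Omega^2U)/\lambda$. For $g=(V/U)^\sigma$ we have $(\partial_U\partial_V)^ng=(\sigma)_n(-\sigma)_n(UV)^{-n}g$. Set $\beta=-i\Omega U$ and define $d_n$ by $e^{-\beta\sqrt{1+4w}}=\sum_nd_n(\beta)w^n$. Then $U'V'=x^2(1+\beta^2/r^2)$ and
$$
e_P\star e^{i\omega t}=\lambda^{-i\nu}e^{i\omega t}\sum_{n,j\ge0}\frac{(\sigma)_n(-\sigma)_n(n-\sigma)_j}{j!\;r^{2n+2j}}\,(-\beta^2)^j\,d_n(\beta).
$$
Euler's integral gives
$$
\int dt\,e^{i\omega t}\beta^{2j}e^{-\beta\sqrt{1+4w}}=f(\omega)\,4^j(-\sigma)_j(1/2-\sigma)_j\,(1+4w)^{\sigma-j},
$$
and the coefficient of $w^n$ in the last factor is $(-4)^n(j-\sigma)_n/n!$. The coefficient of $r^{-2N}$ in $\lambda^{i\nu}f_\kappa/f$ is therefore
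\begin{equation}\label{coef}
(-4)^N(-\sigma)_N^2\sum_{n+j=N}\frac{(\sigma)_n(1/2-\sigma)_j}{n!\,j!}=(-4)^N(-\sigma)_N^2\,\frac{(1/2)_N}{N!},
\end{equation}
by the Chu--Vandermonde identity. This series diverges. Dividing its $N$th term by $(2N)!=4^NN!\,(1/2)_N$ produces the hypergeometric series in (\ref{G}). So the two calculations agree at every order, and $G$ is the Borel sum of the perturbation series.

The origin of the disagreement is visible at first order. By (\ref{first}),
$$
e_P\star g=e_P\,(1-\ell\Omega\,\partial_\tau)g+O(\ell^2),\qquad
\partial_\tau=U\partial_T+T(\partial_T+\partial_X).
$$
The correction is a shift of Rindler time, which changes $e^{i\omega t}$ by a phase. The operator $\mathcal O$ of \cite{KG} contains instead $U\partial_T-T(\partial_T+\partial_X)$. This relative sign is incompatible with (\ref{first}), and so with eq.~(8) of that paper, for either sign of $\kappa$. It is the source of the $1/\kappa$ term in the spectrum reported there. Reversing the sign of the first term in the exponent of $\mathcal O$ gives (\ref{local}) with $\ell=1/\kappa$.

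Let us now describe the shape of the spectrum. Far from the horizon, at fixed frequency,
\begin{equation}\label{far}
|G|^2=1+\frac{\nu^2}{\kappa^2x^2}+\frac{\nu^2(\nu^2-3)}{\kappa^4x^4}+O\big((\kappa x)^{-6}\big).
\end{equation}
The natural variable is $\xi=\nu/\kappa x$, the locally measured frequency $\omega/ax$ in units of $\kappa$. If $\kappa x\to\infty$ at fixed $\xi$, the hypergeometric function in (\ref{G}) tends to $I_0(\xi u)$. To pass to the limit under the integral, put $v=\tan(\alpha/2)$. Pfaff's transformation gives ${}_2F_1(-\sigma,-\sigma;1;-v^2)=(1+v^2)^\sigma\,\mathsf P_\sigma(\cos\alpha)$, where $\mathsf P_\sigma$ is the Legendre function. The Mehler--Dirichlet integral bounds its modulus by $e^{|\nu|\alpha/2}\,\mathsf P_{-1/2}(\cos\alpha)\le e^{|\nu|v}\sqrt{1+v^2}$. Dominated convergence then yields
\begin{equation}\label{scaling}
|G|^2\ \longrightarrow\ \frac1{1-\xi^2},\qquad|\xi|<1 .
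\end{equation}
The spectrum is thus strongly enhanced as the local frequency approaches $\kappa$.

The exact formula also reaches the regimes in which perturbation theory is useless. The Mellin--Barnes representation of the square bracket in (\ref{GK}) gives
$$
G-1=\frac1{2\pi i}\int_{\mathrm{Re}\,w=1/2}dw\;\frac{\Gamma(-w)\Gamma(1/2+w)\Gamma(w-\sigma)^2}{\sqrt\pi\,\Gamma(-\sigma)^2}\Big(\frac2r\Big)^{2w}.
$$
Closing the contour to the left gives a convergent sum of residues. The pole at $w=0$ contributes $-1$. The poles at $w=-1/2-j$, $j=0,1,\dots$, contribute
$$
\frac r2\,\frac{\Gamma(-1/2-\sigma)^2}{\Gamma(-\sigma)^2}\;{}_1F_2\Big(\frac12;\frac32+\sigma,\frac32+\sigma;-\frac{r^2}4\Big),
$$
which tends to zero both as $r\to0$ and as $\nu\to\infty$. There remain the double poles at $w=\sigma-j$. Close to the horizon the one with $j=0$ dominates, and
\begin{equation}\label{near}
|G|^2\sim\frac{2\nu}\pi\tanh\frac{\pi\nu}2\;\log^2\kappa x,\qquad\kappa x\to0 .
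\end{equation}

For $\nu\to+\infty$ put $w=\sigma+v$. The reflection formula and Stirling's formula give
$$
\Gamma(-w)\Gamma(1/2+w)=\frac\pi{\cos\pi w}\,\frac{\Gamma(-w)}{\Gamma(1/2-w)}\sim2\pi e^{-\pi\nu/2}(-\sigma)^{-1/2}e^{i\pi v}.
$$
On the circles $|v+j|=1/4$ the left hand side is $O(\nu^{-1/2}e^{-\pi\nu/2})$ uniformly in $j$, so we may take the limit term by term. The residues of $\Gamma(v)^2e^{i\pi v}(2/r)^{2v}$ add up to $2K_0(-ir)=i\pi H_0^{(1)}(r)$. Since $|\Gamma(\sigma)|^2\sim4\pi e^{-\pi\nu/2}/\nu$, we find
\begin{equation}\label{uv}
|G|^2\sim\frac{\pi\nu}2\left[J_0(\kappa x)^2+Y_0(\kappa x)^2\right],\qquad\nu\to\infty .
\end{equation}
The factor $|G|^2$ grows only linearly with the frequency. Even at trans-Planckian frequencies the exponential fall-off of the spectrum is set by the undeformed temperature $a/2\pi$.

Finally, we ask how much of this depends on the definition (\ref{def}). The factor $G$ does. If $e^{i\omega t}$ is replaced by $U^{-i\nu}$, which has the same time dependence but solves the wave equation, then (\ref{local}) gives $e_P\star U^{-i\nu}=\lambda^{-i\nu}e_PU^{-i\nu}$ and the spectrum is exactly Planckian. If the two factors in (\ref{def}) are exchanged, (\ref{first}) multiplies the Planck spectrum by $1-\ell\nu^2/\Omega x^2+O(\ell^2)$.

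Detailed balance is much more robust. Consider any star product with $e_P\star e_Q=e_{P\oplus Q}$, where $P\oplus Q=P+Q+O(\ell)$ is a formal series in $\ell$ whose coefficients are real polynomials. At each order $e_P\star g$ equals $e_P$ times a differential operator acting on $g(T,X)$. This operator is a polynomial with real coefficients in $iT$, $iX$, $i\mathbf z$, $i\partial_T$ and $i\partial_X$. In the spirit of the Bisognano--Wichmann argument \cite{BW}, move the contour in (\ref{def}) to $\mathrm{Im}\,\tau=-\pi/2$. There $U=iU_E$ and $V=-iV_E$ with $U_E,V_E>0$, so $T$ and $X$ are purely imaginary. Each order of the integrand takes the form
$$
e^{\pi\nu/2}\;e^{i\mathbf P_\perp\cdot\mathbf z}\;e^{-[(P_0+P_1)U_E+(P_0-P_1)V_E]/2}\;(V_E/U_E)^\sigma\;C ,
$$
where $C$ is a polynomial with real coefficients in $\sigma$, $i\mathbf z$, $U_E^{\pm1}$ and $V_E^{\pm1}$. Apart from the factor $e^{\pi\nu/2}$, complex conjugation acts on this expression as $(\nu,\mathbf z)\to(-\nu,-\mathbf z)$. For $P_0>|P_1|$ the integrals converge absolutely. For $P_0=|P_1|$ they are Euler integrals $\Gamma(j\pm i\nu)$ with integer $j$, defined by analytic continuation when $j\le0$, and they have the same conjugation property.

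Hence (\ref{db}) holds to all orders for every such product. The class includes both orders of the factors in (\ref{def}), the other ordering prescriptions for plane waves on $\kappa$--Minkowski space, and the Lie-algebraic twisted products of \cite{Das}. It does not include the Moyal product, which attaches an extra phase to $e_{P+Q}$. A real perturbation of the dispersion relation only adds real polynomials in $iT$ and $i\mathbf X$, so it is covered as well. In particular, the shifted temperature obtained in \cite{Raj} by fitting a Planck curve does not appear in the ratio of powers.

Like those of \cite{KG}, our results concern the spectrum of classical modes. To turn (\ref{db}) into a KMS condition for all correlation functions of a quantum field one would also have to take the deformed multi-particle statistics into account, which we have not attempted.

\begin{thebibliography}{99}

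\bibitem{Bek} J.~D.~Bekenstein, ``Black holes and entropy,'' Phys.\ Rev.\ D {\bf 7} (1973) 2333.

\bibitem{Haw} S.~W.~Hawking, ``Particle creation by black holes,'' Commun.\ Math.\ Phys.\ {\bf 43} (1975) 199.

\bibitem{Unr} W.~G.~Unruh, ``Notes on black-hole evaporation,'' Phys.\ Rev.\ D {\bf 14} (1976) 870.

\bibitem{Jac} T.~Jacobson, ``Thermodynamics of space-time: The Einstein equation of state,'' Phys.\ Rev.\ Lett.\ {\bf 75} (1995) 1260 [arXiv:gr-qc/9504004].

\bibitem{SSP} K.~Srinivasan, L.~Sriramkumar and T.~Padmanabhan, ``Plane waves viewed from an accelerated frame: Quantum physics in a classical setting,'' Phys.\ Rev.\ D {\bf 56} (1997) 6692.

\bibitem{Pad} T.~Padmanabhan, ``Gravity and the thermodynamics of horizons,'' Phys.\ Rept.\ {\bf 406} (2005) 49 [arXiv:gr-qc/0311036].

\bibitem{MR} S.~Majid and H.~Ruegg, ``Bicrossproduct structure of $\kappa$-Poincar\'e group and non-commutative geometry,'' Phys.\ Lett.\ B {\bf 334} (1994) 348 [arXiv:hep-th/9405107].

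\bibitem{LRZ} J.~Lukierski, H.~Ruegg and W.~J.~Zakrzewski, ``Classical and quantum mechanics of free $\kappa$-relativistic systems,'' Annals Phys.\ {\bf 243} (1995) 90 [arXiv:hep-th/9312153].

\bibitem{KG} J.~Kowalski-Glikman, ``$\kappa$--Rindler space,'' Phys.\ Rev.\ D {\bf 80} (2009) 044028 [arXiv:0907.3193].

\bibitem{Das} M.~Daszkiewicz, ``Twisted Rindler space-times,'' arXiv:1004.3845.

\bibitem{Raj} V.~Rajagopal, ``$\kappa$-deformed power spectrum and modified Unruh temperature,'' arXiv:2306.04224.

\bibitem{KYR} H.-C.~Kim, J.~H.~Yee and C.~Rim, ``$\kappa$-Minkowski spacetime and a uniformly accelerating observer,'' Phys.\ Rev.\ D {\bf 75} (2007) 045017 [arXiv:hep-th/0701054].

\bibitem{HKV} E.~Harikumar, A.~K.~Kapoor and R.~Verma, ``Uniformly accelerating observer in $\kappa$-deformed space-time,'' Phys.\ Rev.\ D {\bf 86} (2012) 045022 [arXiv:1206.6179].

\bibitem{HR} E.~Harikumar and V.~Rajagopal, ``Quantisation of Klein-Gordon field in $\kappa$ space-time: deformed oscillators and Unruh effect,'' Eur.\ Phys.\ J.\ C {\bf 79} (2019) 735 [arXiv:1905.03926].

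\bibitem{CGMR} R.~Carballo-Rubio, L.~J.~Garay, E.~Mart\'in-Mart\'inez and J.~de~Ram\'on, ``The Unruh effect without thermality,'' arXiv:1804.00685.

\bibitem{DLMF} F.~W.~J.~Olver et al.\ (eds.), {\it NIST Handbook of Mathematical Functions}, Cambridge University Press (2010), chapters 5, 10, 14 and 15.

\bibitem{FKN} L.~Freidel, J.~Kowalski-Glikman and S.~Nowak, ``Field theory on $\kappa$--Minkowski space revisited: Noether charges and breaking of Lorentz symmetry,'' Int.\ J.\ Mod.\ Phys.\ A {\bf 23} (2008) 2687 [arXiv:0706.3658].

\bibitem{KW} J.~Kowalski-Glikman and A.~Walkus, ``Star product and interacting fields on $\kappa$-Minkowski space,'' arXiv:0904.4036.

\bibitem{BW} J.~J.~Bisognano and E.~H.~Wichmann, ``On the duality condition for a Hermitian scalar field,'' J.\ Math.\ Phys.\ {\bf 16} (1975) 985.

\end{thebibliography}
\end{document}
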